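\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath}

\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{clm}{Claim}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{struct-lem}{Structural Lemma}
\newtheorem{struct-lemi}{Structural Lemma}
\newenvironment{clmproof}{\par\noindent\underline{Proof.}\space}{\hfill$\diamondsuit$\par\medskip}

\title{Kempe Equivalent Colorings of Graphs with No Odd Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$k$-recolorable} if Kempe swaps connect all of its $k$-colorings.
Bonamy, Kaiser, and Legrand-Duchesne conjectured that a graph with no odd hole,
maximum degree $\Delta$, and clique number $\omega$ is $k$-recolorable whenever
$k\ge\lceil(\Delta+\omega+1)/2\rceil$, which is the bound in Reed's coloring
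conjecture. De Meyer, Legrand-Duchesne, Le\'on, Planken, and Tamitegama proved this
with one additional color. We prove the conjecture for every $\omega\ne 3$, and
also for $\omega=3$ when $\Delta$ is odd. The remaining case is left open.
\end{abstract}

\section{Introduction and Main Results}

Given a proper coloring and two colors $a$ and $b$, an \emph{$ab$-chain} is a
component of the subgraph induced by the vertices colored $a$ or $b$. A \emph{Kempe
swap} exchanges the two colors on one chain. Two $k$-colorings are \emph{equivalent}
if a sequence of swaps, using colors from $\{1,\ldots,k\}$, leads from one to the
other. A graph is \emph{$k$-recolorable} if all its $k$-colorings are equivalent.

Las Vergnas and Meyniel~\cite{LVM} showed that $(k-1)$-degenerate graphs are
$k$-recolorable, and Mohar~\cite{Mohar} observed that bipartite graphs are
$k$-recolorable for every $k$. Connected $k$-regular graphs are $k$-recolorable for
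$k\ge 4$ by Bonamy, Bousquet, Feghali, and Johnson~\cite{BBFJ}; for $k=3$ the only
exception is the triangular prism~\cite{FJP}. These results on regular graphs have
since been extended to list coloring~\cite{CM,CFM,Wang}.

We are interested in using far fewer than $\Delta$ colors. Reed~\cite{Reed}
conjectured that every graph satisfies $\chi\le\lceil(\Delta+\omega+1)/2\rceil$. A
\emph{hole} is an induced cycle of length at least 4, and Aravind, Karthick, and
Subramanian~\cite{AKS} verified Reed's conjecture for graphs with no odd hole. For
general graphs, Reed's number of colors does not guarantee recolorability
(see~\cite{DLLPT}). But Bonamy, Kaiser, and Legrand-Duchesne
(see~\cite{thesis,DLLPT}) proposed that it does in the absence of odd holes.

\begin{conj}
If $G$ has no odd hole and $k\ge\lceil(\Delta(G)+\omega(G)+1)/2\rceil$, then $G$ is
$k$-recolorable.
\end{conj}

The same authors proved a bound with $\chi$ in place of $\omega$. The best previous
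result is due to De Meyer, Legrand-Duchesne, Le\'on, Planken, and
Tamitegama~\cite{DLLPT}. They proved the conjecture with one more color, in a
stronger local form that we do not address. They also gave perfect graphs showing
that the conjectured bound cannot in general be lowered by 1. Our main result
removes the extra color.

\begin{mainthm}
Fix integers $\Delta$, $\omega$, $k$ with $\omega\ge 4$ and $2k\ge\Delta+\omega+1$.
If $G$ has no odd hole, maximum degree at most $\Delta$, and clique number at most
$\omega$, then $G$ is $k$-recolorable.
\end{mainthm}

\begin{cor}
The conjecture holds, except possibly when $\omega(G)=3$, $\Delta(G)$ is even and at
least 6, and $k=\Delta(G)/2+2$.
\end{cor}
\begin{proof}
If $\omega(G)\le 2$, then $G$ is bipartite. If $\omega(G)\ge 4$, apply the Main
Theorem. If $\omega(G)=3$ and $2k\ge\Delta(G)+5$, apply it with $\omega=4$. This
leaves $\omega(G)=3$ and $2k=\Delta(G)+4$. There the cases $\Delta(G)=2$ and
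$\Delta(G)=4$ follow from~\cite{LVM,BBFJ}.
\end{proof}

We have not resolved the exceptional case. Our proof needs $\omega\ge4$ to find
certain common neighbors in Claims~\ref{pair-clm} and~\ref{twist-clm}.

\subsection{Proof Outline}

We follow the strategy of Cranston and
Mahmoud~\cite{CM}, which has its origin in~\cite{LVM}, and lift swaps as in
Cranston~\cite{Cranston}. One deletes part of the graph,
recolors the rest by induction, and lifts each swap by choosing an extension that
the swap does not disturb. The extensions are grouped into sets, each lying in a
single equivalence class, and these sets are then linked. A central point
of~\cite{Cranston} is that a configuration that is reducible for coloring (there, an
even cycle) need not be reducible for recoloring, whereas two suitably placed copies
of it are. Here an \emph{open pair} of colors behaves similarly.

A \emph{near-coloring} $\sigma$ is a $k$-coloring of $G-z$ for some vertex $z$, called
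the \emph{root} of $\sigma$. A pair $ab$ of colors is \emph{closed} if $z$ has two
adjacent neighbors colored $a$ and $b$. Otherwise it is \emph{open}. In
Section~\ref{swap-sec} we show that every near-coloring has an open pair, and that
each open pair $p$ lets us color $z$ after some swaps on the colors of $p$. All
colorings of $G$ obtained in this way lie in one equivalence class, which we denote
by $[\sigma,p]$. Two disjoint open pairs give the same class.

One more color would provide many disjoint open pairs. At the conjectured bound we
may have too few. We compensate by moving the root through the graph, a technique
familiar from proofs of Brooks' Theorem (see~\cite{CR}). This yields two lemmas. In
both, $G$ is a connected graph as in the Main Theorem, and $k\ge5$.

\begin{struct-lem}\label{SL1}
For each near-coloring $\sigma$, the class $[\sigma,p]$ is the same for all open
pairs $p$.
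\end{struct-lem}

We denote this common class by $\kappa(\sigma)$.

\begin{struct-lem}\label{SL2}
If near-colorings $\sigma$ and $\sigma'$ have the same root and differ by one Kempe
swap, then $\kappa(\sigma)=\kappa(\sigma')$.
\end{struct-lem}

\begin{proof}[Proof of the Main Theorem]
Let $G$ be a counterexample with the fewest vertices; so $G$ is connected.
By~\cite{LVM} we have $k\le\Delta$, and hence $k\ge\omega+1\ge5$. Fix a vertex $z$ and
$k$-colorings $\psi_1,\psi_2$ of $G$, and let $\sigma_i$ be the restriction of $\psi_i$
to $G-z$. Each pair containing $\psi_i(z)$ is open in $\sigma_i$, so $\kappa(\sigma_i)$
is the class of $\psi_i$. By minimality, $\sigma_1$ and $\sigma_2$ are joined by swaps
in $G-z$. Now Structural Lemma~\ref{SL2} gives $\kappa(\sigma_1)=\kappa(\sigma_2)$. So
$\psi_1$ and $\psi_2$ are equivalent, a contradiction.
\end{proof}

\subsection{Definitions and Terminology}

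For the rest of the paper, $G$ is a connected graph as in the Main Theorem, and
$k\ge 5$. Let $\sigma$ be a near-coloring with root $z$. A color is \emph{missing},
\emph{single}, or \emph{double} if it appears on exactly 0, 1, or 2 neighbors of $z$.
We also call a neighbor of $z$ single if its color is, and we call a pair single if
both its colors are. Note that a single pair is open exactly when the two
corresponding neighbors are nonadjacent. We say $\sigma$ is \emph{full} if no color
is missing. For a set $J$ of colors, $n_\sigma(J)$ is the number of neighbors of $z$
with colors in $J$. When $\sigma$ is clear, we write $[p]$ for $[\sigma,p]$ and call it
the \emph{class of $p$}. A vertex is \emph{complete} to a set if it is adjacent to
every vertex of that set.

For a set $Y$ of colors, a \emph{$Y$-exit} of $\sigma$ is a $k$-coloring $\psi$ of $G$
such that $\psi(z)\in Y$ and the restriction of $\psi$ to $G-z$ is obtained from
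$\sigma$ by swaps that use only colors of $Y$.

Let $q$ be a single neighbor of $z$, with color $g$. We \emph{slide} the root to $q$
by coloring $z$ with $g$ and uncoloring $q$. The result is a near-coloring with root
$q$, denoted $\sigma^g$. In it $g$ is again single, and $(\sigma^g)^g=\sigma$.

\section{Swappability Lemmas}\label{swap-sec}

Throughout this section, $\sigma$ is a near-coloring with root $z$. Our first lemma is
the standard parity argument for graphs with no odd hole; compare~\cite{DLLPT}.

\begin{lem}\label{parity}
Let $x$ and $y$ be nonadjacent neighbors of $z$ with distinct colors $a$ and $b$.
Every $x,y$-path colored with $a$ and $b$ has an interior vertex adjacent to $z$.
Hence, if $ab$ is open, then no $ab$-chain contains neighbors of $z$ of both colors.
\end{lem}
\begin{proof}
If some such path has no interior neighbor of $z$, then its vertex set contains an
induced $x,y$-path. This has odd length at least 3, so with $z$ it forms an odd hole.
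For the second statement, consider a shortest path in the chain between differently
colored neighbors of $z$.
\end{proof}

\begin{lem}\label{exits}
\begin{enumerate}
\item[(a)] If $Y\cap Y'=\emptyset$, then every $Y$-exit is equivalent to every $Y'$-exit.
\item[(b)] If $p$ is open, then $p$-exits exist and all lie in one class $[\sigma,p]$.
A swap whose pair of colors equals $p$, or is disjoint from $p$, keeps $p$ open and
preserves its class.
\item[(c)] If $\sigma$ is not full, then all open pairs have the same class.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Start from the $Y$-exit. Perform the swaps that define the $Y'$-exit, recolor $z$
with its color in the $Y'$-exit, and undo the swaps on $Y$. Each step is a Kempe swap
in $G$, since $z$ lies in none of the chains being swapped in the first and last stages.

(b) Let $p=ab$. By Lemma~\ref{parity}, swapping every $ab$-chain that contains a
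neighbor of $z$ colored $a$ makes $a$ missing. So a $p$-exit exists. Let $H$ be the
subgraph induced by $z$ and the vertices with colors in $p$. The $p$-exits are the
colorings that 2-color $H$ from $p$ and agree with $\sigma$ elsewhere. Any two differ
by swaps on components of $H$. A swap on $p$ leaves the set of $p$-exits unchanged,
and a swap disjoint from $p$ can be performed in each $p$-exit.

(c) Let $m$ be missing. Coloring $z$ with $m$ gives an $\{m\}$-exit, which is a
$p$-exit whenever $m\in p$. For all other open pairs, apply (a).
\end{proof}

\begin{lem}\label{slides}
Let $q$ be a single neighbor of $z$, with color $g$.
\begin{enumerate}
\item[(a)] A pair containing $g$ is open in $\sigma$ if and only if it is open in
$\sigma^g$, and its class is the same in both.
\item[(b)] If $p$ is open in $\sigma^g$, then $[\sigma^g,p]$ contains a
$(p\cup\{g\})$-exit of $\sigma$.
\item[(c)] If two disjoint pairs are each open in $\sigma$ or in $\sigma^g$, then they
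have the same class.
\item[(d)] If $p$ is open and single in both $\sigma$ and $\sigma^g$, then
$[\sigma,p]=[\sigma^g,p]$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) In either near-coloring, $gh$ is closed exactly when $z$ and $q$ have a common
neighbor colored $h$. The subgraph $H$ from the previous proof is the same for both.

(b) By (a), assume $g\notin p$. The swaps on $p$ that lead to an exit of $\sigma^g$ can
be performed in $\sigma$. Afterwards we recolor $q$ with a color of $p$, which is a swap
on a one-vertex chain, and we color $z$ with $g$.

(c) This follows from (a), (b), and Lemma~\ref{exits}(a).

(d) Again assume $g\notin p$. Let $y,t$ be the neighbors of $z$ with colors in $p$, and
let $y',t'$ be those of $q$. By Lemma~\ref{parity}, $y$ and $t$ lie in different chains,
as do $y'$ and $t'$. Swap the chain of $t$. If it contains neither $y'$ nor $t'$, then
also swap a chain that contains one of $y',t'$ but not $y$. Now some $i\in p$ is absent
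from the neighbors of $z$, and some $j\in p$ is absent from the neighbors of $q$.
Coloring $(z,q)$ with $(i,g)$ gives a $p$-exit of $\sigma$, and with $(g,j)$ gives a
$p$-exit of $\sigma^g$. If $i=j$, these differ by a swap on the edge $zq$. Otherwise,
each is one swap away from the coloring with $(i,j)$.
\end{proof}

Most of our contradictions come from two disjoint open pairs with different classes.
We use Lemmas~\ref{exits}(a) and~\ref{slides}(a,c) for this purpose without further
comment. Our next lemma is where the bound on $k$ enters.

\begin{lem}\label{count}
Let $J$ be a set of $j\le 3$ colors, and let $U$ be the set of all other colors.
\begin{enumerate}
\item[(a)] If no color of $U$ is missing, then at least $\omega+1-2j+n_\sigma(J)$ colors
of $U$ are single.
\item[(b)] If $U$ contains no open pair, then $n_\sigma(J)\le 2j-2$. If equality holds,
then the single neighbors with colors in $U$ form a clique of size $\omega-1$, and all
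other colors of $U$ are double.
\item[(c)] If $\sigma$ is full, then each color is avoided by some open single pair.
Furthermore, a pair that meets every open pair is single.
\end{enumerate}
\end{lem}
\begin{proof}
If $s$ colors of $U$ are single and none is missing, then
$2(k-j)-s\le n_\sigma(U)\le\Delta-n_\sigma(J)$. This gives (a). In (b), no color of $U$ is
missing, since $|U|\ge2$. The single neighbors with colors in $U$ form a clique with
$z$, so $s\le\omega-1$, and (b) follows. For (c), apply (a) with $j=1$ to get $\omega$
single neighbors, two of which must be nonadjacent. Then apply (b) with $j=2$.
\end{proof}

In particular, every near-coloring has an open pair. Call a set $T$ of three colors
\emph{critical} if it contains two open pairs with different classes.

\begin{lem}\label{triple}
Let $T$ be critical, and let $q$ be a single neighbor of $z$ with color $g\notin T$. Then
$q$ has at most four neighbors with colors in $T$. If it has exactly four, then its
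single neighbors in $\sigma^g$ with colors outside $T$ form a clique $Q$ of size
$\omega-1$, and $z\in Q$. In this case no neighbor of $q$ is complete to $Q$.
\end{lem}
\begin{proof}
By Lemma~\ref{slides}(c), every open pair of $\sigma^g$ meets $T$. Apply
Lemma~\ref{count}(b) to $\sigma^g$.
\end{proof}

\section{Proofs of Structural Lemmas}

We restate each lemma before its proof.

\begin{struct-lemi}
For each near-coloring $\sigma$, the class $[\sigma,p]$ is the same for all open
pairs $p$.
\end{struct-lemi}

The plan is to choose an open pair whose class is exceptional and to slide the root
along one of its chains. We show that the pair stays exceptional, so the chain keeps
getting shorter. Most of the work lies in excluding the few small patterns of open
pairs for which this could fail.

\begin{proof}
Call a near-coloring \emph{split} if it has open pairs with different classes. By
Lemma~\ref{exits}(c), a split near-coloring is full.

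Let $\sigma$ have root $z$, and let $a$ be a single color. We write $x$ for the neighbor
of $z$ colored $a$, and let $\tau:=\sigma^a$. A \emph{partner} of $a$ is a color $h$ such
that $ah$ is open. We call $a$ \emph{mixed} if the open pairs containing $a$ do not all
have the same class. These notions are the same for $\sigma$ and $\tau$, so if $a$ is
mixed, then both are split. A \emph{side pair} is an open pair of $\sigma$ or of $\tau$
that avoids $a$. We say $\sigma$ is \emph{twisted at $a$} if $a$ is mixed and two side
pairs of $\sigma$ itself have different classes.

\begin{clm}\label{shape-clm}
Let $a$ be mixed.
\begin{enumerate}
\item[(a)] Suppose $a$ has just two partners, $b$ and $c$. Then $b$ and $c$ are single in
both $\sigma$ and $\tau$. Each side pair is $bc$, or is a pair $bh$ with class $[ac]$, or
is a pair $ch$ with class $[ab]$, where $h\notin\{b,c\}$. If $bc$ is open in both $\sigma$
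and $\tau$, then it has the same class in both.
\item[(b)] Suppose $a$ has at least three partners, and two side pairs have different
classes. Then $a$ has exactly three partners, and every side pair consists of two of them.
\end{enumerate}
\end{clm}
\begin{clmproof}
(a) No open pair is disjoint from both $ab$ and $ac$, so $bc$ meets every open pair. Now
use Lemmas~\ref{count}(c) and~\ref{slides}(d).

(b) The two side pairs intersect. Each partner $h$ lies in one of them, since otherwise
$ah$ is disjoint from both. So they are $be$ and $ce$, where $b,c,e$ are all the
partners, and $[be]=[ac]\ne[ab]=[ce]$. A side pair containing at most one partner would
be disjoint from both $ab$ and $ac$, from both $ac$ and $ce$, or from both $ab$ and $be$.
Each is impossible.
\end{clmproof}

In case (a), we call side pairs $bh$ and $ch$ \emph{pendant}, and we call $h$ a
\emph{pendant color} of the near-coloring in which the pair is open. We write $y,t$ for
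the neighbors of $z$ colored $b,c$, and $y',t'$ for the neighbors of $x$ colored $b,c$. A
vertex is \emph{$a$-heavy} in a near-coloring if it has at least two neighbors colored $a$.

\begin{clm}\label{heavy-clm}
Let $a$ be mixed, with just two partners $b,c$. Let $q$ be a single neighbor of $z$, with
color $g\notin\{a,b,c\}$, that is $a$-heavy and adjacent to $y$ and $t$. Then $z$ has a
neighbor, with color $f\notin\{a,b,c,g\}$, that is adjacent to neither $y$ nor $t$, and
such that every pendant pair contains $f$ or $g$.
\end{clm}
\begin{clmproof}
Apply Lemma~\ref{triple} to $\{a,b,c\}$. The vertex $q$ has exactly four neighbors with
these colors, so $b$ and $c$ are single in $\sigma^g$. Each of $y$ and $t$ has a
non-neighbor in $Q-z$; say these have colors $f$ and $f'$. Then $bf$ and $cf'$ are open in
$\sigma^g$, with classes $[ac]$ and $[ab]$. These classes differ, so $f=f'$.

By Lemma~\ref{slides}(b), the class $[ab]$ contains a $\{c,f,g\}$-exit of $\sigma$. If
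$bh$ is pendant, then the class $[ac]$ contains an $\{a,b,h\}$-exit of $\sigma$. So
$h\in\{f,g\}$ by Lemma~\ref{exits}(a). The same argument applies to a pendant pair $ch$.
\end{clmproof}

\begin{clm}\label{pair-clm}
Let $a$ be mixed. Let $X=\{a,b,c,e\}$ contain every open pair of $\sigma$, and also two
side pairs with different classes. Suppose $\{a,b,c\}$ is critical and consists of single
colors of $\sigma$, and that $ab$ and $ac$ are open. Let $K$ and $K'$ be the sets of single
neighbors with colors outside $X$ in $\sigma$ and in $\tau$, respectively.
\begin{enumerate}
\item[(a)] The sets $K$ and $K'$ are disjoint cliques, and $x$ and $z$ are complete to both.
Each has size at least $\omega-3$, and at least $\omega-2$ if some color of $X$ is not
single in the corresponding near-coloring.
\item[(b)] If $q\in K$ and $q'\in K'$ are nonadjacent, then $q$ is $a$-heavy in $\sigma$
and $q'$ is $a$-heavy in $\tau$.
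\item[(c)] At most one vertex of $K$ is not $a$-heavy.
\item[(d)] If $a$ has just two partners, then there exist $q$ and $q'$ as in (b). If also
$e$ is single in $\sigma$, then every vertex of $K$ is $a$-heavy.
\end{enumerate}
\end{clm}
\begin{clmproof}
(a) The sizes follow from Lemma~\ref{count}(a) with $J=\emptyset$. Since $a$ is mixed and
its partners lie in $X$, every open pair of $\sigma$ or $\tau$ contains a partner of $a$.
This gives the adjacencies.

Suppose $q\in K\cap K'$, with color $g$. In $\sigma$, the vertex $q$ is adjacent to the
three single neighbors colored $a,b,c$. We show that $q$ is also adjacent to a neighbor
of $x$ colored $b$ or $c$. If $a$ has three partners, then by Claim~\ref{shape-clm}(b) and
Lemma~\ref{count}(c) one of $b,c$ is single in $\tau$, and its pair with $g$ is closed. If
$a$ has two partners, then $X$ contains a pendant pair, say $be$. Then $cg$ is closed in
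$\tau$, since otherwise it would be disjoint from $be$ and have a different class.

The neighbor just found is not adjacent to $z$, because $ab$ and $ac$ are open. So $q$ has
four neighbors with colors in $\{a,b,c\}$. By Lemma~\ref{triple}, $x$ has a non-neighbor
in $Q-z$, with some color $f$. This is the only neighbor of $q$ colored $f$, so $gf$ is
open in $\tau$. That contradicts Claim~\ref{shape-clm}.

(b) Let $q$ and $q'$ have colors $g$ and $h$. These differ, since $q$ is adjacent to $x$
and $q'$ is single in $\tau$. Suppose $q$ is not $a$-heavy. Then $a$ is single in
$\sigma^g$, and $\tau^*:=(\sigma^g)^a$ is obtained from $\tau$ by swapping the $ag$-chain
$\{z,q\}$. In $\tau^*$, the only neighbors of $x$ colored $a$ and $h$ are $q$ and $q'$. So
$ah$ is open in $\tau^*$ and in $\sigma^g$, with the same class.

A side pair inside $X$ avoids $a$, $g$, and $h$. If it is open in $\sigma$, then it has the
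class of $ah$ by Lemma~\ref{slides}(c). If it is open in $\tau$, then it keeps its class in
$\tau^*$ by Lemma~\ref{exits}(b), so again it has the class of $ah$. This contradicts the
hypothesis on $X$. The argument for $q'$ is symmetric.

(c) By (b), two such vertices would form a clique of size at least $\omega+1$ with
$K'\cup\{x,z\}$.

(d) First suppose $e$ is single in both $\sigma$ and $\tau$. Since $ae$ is closed, $x$ and
$z$ have the same neighbor $u$ colored $e$. By Claim~\ref{shape-clm}(a), $u$ is complete to
$K\cup K'$. Let $W:=\{x,z,u\}$ in this case, and $W:=\{x,z\}$ otherwise. By (a),
$|K\cup K'\cup W|\ge2\omega-3>\omega$. So some $q\in K$ and $q'\in K'$ are nonadjacent. If
$e$ is single in $\sigma$, then $K'\cup W$ is a clique of size at least $\omega$. So every
vertex of $K$ has a non-neighbor in $K'$, and (b) applies.
\end{clmproof}

A \emph{square} consists of open pairs $ab,ce,ac,be$ of one near-coloring such that
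$[ab]=[ce]\ne[ac]=[be]$. Every other open pair must meet both $ab$ and $ce$, or both $ac$
and $be$. So it lies inside $\{a,b,c,e\}$. A near-coloring with a square is twisted at
each single color of the square.

\begin{clm}\label{twist-clm}
Suppose all open pairs of $\sigma$ lie in a set $X$ of four colors, and $\sigma$ is
twisted at some color. Then all colors of $X$ are single, and all six pairs in $X$ are open.
\end{clm}
\begin{clmproof}
Let $X=\{a,b,c,e\}$, where $\sigma$ is twisted at $a$ and $[ab]\ne[ac]$. If $be$ and $ce$
are both open, then $\sigma$ has a square. Otherwise, by symmetry, $bc$ and $be$ are open
with different classes, and $ce$ is closed. If $ae$ is open, then again $\sigma$ has a
square. In the remaining case, the open pairs are exactly $ab,ac,bc,be$, and we call
$\sigma$ a \emph{paw}. A paw is twisted at both $a$ and $c$, provided these are single, and
each has two partners.

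Let $K$ be as in Claim~\ref{pair-clm}. It is nonempty, and its vertices are adjacent to
all single neighbors with colors in $X$. By Lemma~\ref{triple}, a vertex of $K$ is heavy
for at most one color of a critical triple of single colors. By Lemma~\ref{count}(c), at
least three colors of $X$ are single; if exactly three are, then all pairs among them are open.

\textbf{Case 1: All colors of $X$ are single, but some pair in $X$ is closed.}
If $\sigma$ has a square, let $ij$ be a closed pair in $X$. If $\sigma$ is a paw, let
$ij:=ac$. Either way, $\sigma$ is twisted at $i$ and at $j$, each has two partners, and some
critical triple contains both. By Claim~\ref{pair-clm}(d), each vertex of $K$ is both
$i$-heavy and $j$-heavy, a contradiction.

\textbf{Case 2: Exactly three colors of $X$ are single, and $\sigma$ has a square.}
The three single colors form a critical triple, and Claim~\ref{pair-clm} applies to each
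of them. We have $|K|\ge\omega-2\ge2$, and each vertex of $K$ fails to be heavy for at least
two of the three colors. So for one of these colors, two vertices of $K$ are not heavy. This
contradicts Claim~\ref{pair-clm}(c).

\textbf{Case 3: Exactly three colors of $X$ are single, and $\sigma$ is a paw.}
The single colors are $a,b,c$. By Claim~\ref{pair-clm}(d) applied to $c$, some $r\in K$ is
$c$-heavy, and so is not $a$-heavy. Now apply Claim~\ref{pair-clm}(d) to $a$, obtaining
$q$ and $q'$ with distinct colors $g,h\notin X$. Since $be$ is pendant,
Claim~\ref{he avy-clm} for $q$ shows that every pendant pair contains $e$ or $g$. Thus $bh$
and $ch$ are closed in $\tau$, so $q'$ is adjacent to $y'$ and $t'$. By
Claim~\ref{heavy-clm} for $q'$ in $\tau$, some neighbor of $x$ colored $e$ is adjacent to
neither $y'$ nor $t'$.

If $e$ is single in $\tau$, then $be$ and $ce$ are open in $\tau$. So $\tau$ has a square
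with four single colors, while $ae$ is closed;\ this contradicts Case~1. Hence $e$ is not
single in $\tau$, and $|K'|\ge\omega-2$. By Claim~\ref{pair-clm}(b), $K'\cup\{x,z,r\}$ is
a clique, which is too large.
\end{clmproof}

\begin{clm}\label{edge-clm}
Let $a$ be mixed, with just two partners $b,c$. If $\sigma$ has at most one pendant color,
then all side pairs have the same class.
\end{clm}
\begin{clmproof}
By Claim~\ref{twist-clm}, all side pairs of $\sigma$ have one class. Suppose that $\tau$ has
a side pair with another class; call every such pair \emph{new}. If $\sigma$ has a pendant
color, call it $e$. Each new pair meets the pendant pair of $\sigma$ and has a different
class, so it lies in $X:=\{a,b,c,e\}$. If $\sigma$ has no pendant color, then $bc$ is open in
$\sigma$, so every new pair is pendant by Claim~\ref{shape-clm}(a). In this case let $e$ be
the pendant color of a new pair, chosen to be single in $\sigma$ if possible, and define $X$
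in the same way.

Take $q$ and $q'$ from Claim~\ref{pair-clm}(d), and let $g$ be the color of $q$. By
Claim~\ref{heavy-clm}, every pendant pair contains $e$ or $g$, and some neighbor of $z$
colored $e$ is adjacent to neither $y$ nor $t$. If $e$ were single in $\sigma$, then $be$ and
$ce$ would be side pairs of $\sigma$ with different classes. So $e$ is not single in
$\sigma$, and Lemma~\ref{count}(c) implies that $bc$ is open in $\sigma$. Thus every new pair
is pendant, and by symmetry we assume $be$ is new.

The pair $cg$ is closed in $\tau$, since it is disjoint from $be$ and would have a different
class. If $bg$ were open in $\tau$, then it would be new. But $g\notin X$ and $g$ is single in
$\sigma$, so this contradicts our choice of $e$. Hence all open pairs of $\tau$ lie in $X$. By
Claim~\ref{twist-clm}, the side pairs of $\tau$ have one class, so $be$ is the only one.
Therefore $e$ is single in $\tau$, and the neighbor of $x$ colored $e$ is adjacent to $t'$.
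This contradicts Claim~\ref{heavy-clm} for $q'$ in $\tau$.
\end{clmproof}

Call an open pair $ab$ \emph{central} if each of $a$ and $b$ lies in an open pair with class
different from $[ab]$, and one of the following holds.
\begin{itemize}
\item[(C1)] Every open pair meets $ab$.
\item[(C2)] The open pairs are the six pairs of four single colors $a,b,c,e$, and both $[ac]$
and $[ae]$ differ from $[ab]$.
\end{itemize}
A central pair is single, by Lemma~\ref{count}(c).

\begin{clm}\label{start-clm}
Every split near-coloring has a central pair.
\end{clm}
\begin{clmproof}
Suppose no two open pairs are disjoint. No color lies in all of them, so they form a
triangle. One of the three has a class different from both others, and it is central.

Otherwise, take disjoint open pairs $p_1,p_2$ and an open pair $p$ with a different class.
Then $p$ meets both $p_1$ and $p_2$, so it is central unless some open pair is disjoint from
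it. In that case we have a square. By Claim~\ref{twist-clm}, the open pairs are the six pairs
of four single colors. These form three perfect matchings, each with one class. Some matching
has a class different from both others, and its pairs satisfy (C2).
\end{clmproof}

\begin{clm}\label{step-clm}
If $ab$ is central in $\sigma$, then it is central in $\tau$.
\end{clm}
\begin{clmproof}
Call an open pair \emph{red} if its class is $[ab]$. The pairs containing $a$, and their
classes, are the same in $\sigma$ and $\tau$. So we only need to examine the side pairs of
$\tau$, and there is at least one of these. Note that $\sigma$ has a side pair that is not red.

If all side pairs have the same class, then none is red, so each contains $b$. Hence $ab$ is
central in $\tau$, by (C1). So assume that side pairs have at least two classes.

Suppose $a$ has just two partners, $b$ and $c$. Then $\sigma$ satisfies (C1). By
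Claim~\ref{edge-clm}, each of $\sigma$ and $\tau$ has at least two pendant colors. Thus
$\sigma$ has two pendant pairs containing $b$. A pendant pair containing $c$ would be disjoint
from one of these and have a different class. So every side pair of $\tau$ contains $b$, and
its pendant pairs are not red. Again $ab$ is central in $\tau$.

Otherwise, by Claim~\ref{shape-clm}(b), $a$ has partners $b,c,e$, and all open pairs of
$\sigma$ and $\tau$ lie in $\{a,b,c,e\}$. We show that neither $ac$ nor $ae$ is red. This is
immediate under (C2). Under (C1), we assume by symmetry that $be$ is open in $\sigma$ and is
not red. Then $ac$ is not red. If $ae$ were red, then $\sigma$ would be twisted at $b$. So $ce$
would be open by Claim~\ref{twist-clm}, contrary to (C1).

If $ce$ is closed in $\tau$, then the side pairs of $\tau$ are among $bc$ and $be$, with
classes $[ae]$ and $[ac]$. So $ab$ is central by (C1). If $ce$ is open in $\tau$, then it is
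red. One of $c$ and $e$ is single in $\tau$, and $\tau$ is twisted at that color. By
Claim~\ref{twist-clm}, $ab$ is central by (C2).
\end{clmproof}

Suppose that some near-coloring is split. By Claim~\ref{start-clm}, we can choose $\sigma$, a
central pair $ab$, and its order, so as to minimize the size of the $ab$-chain $D$ containing
$x$. By Lemma~\ref{parity}, the neighbor of $z$ colored $b$ is not in $D$. By
Claim~\ref{step-clm}, the pair $ba$ is central in $\tau$. The $ab$-chain of $\tau$ containing
the neighbor of $x$ colored $b$ lies in $D-x$, since $z$ has no neighbor in $D-x$. This
contradicts our choice.
\end{proof}

\begin{struct-lemi}
If near-colorings $\sigma$ and $\sigma'$ have the same root and differ by one Kempe swap, then
$\kappa(\sigma)=\kappa(\sigma')$.
\end{struct-lemi}

\begin{proof}
Call a chain $D$ \emph{bad} for $\sigma$ if swapping it changes $\kappa(\sigma)$. We show that
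the root can be moved to any of its neighbors while $D$ stays bad, but that the root is never
adjacent to $D$.

\begin{clm}\label{slide-clm}
If $g$ is single in $\sigma$, then $\kappa(\sigma^g)=\kappa(\sigma)$.
\end{clm}
\begin{clmproof}
By Lemma~\ref{slides}(a), assume that $g$ lies in no open pair. Then $\sigma$ is full, so it
has an open single pair $p$. The neighbor $q$ colored $g$ is adjacent to both neighbors of the
root with colors in $p$. If $q$ has a third neighbor with a color in $p$, then by
Lemma~\ref{count}(b) some open pair of $\sigma^g$ avoids $p$, and Lemma~\ref{slides}(c) applies.
Otherwise, Lemma~\ref{slides}(d) applies.
\end{clmproof}

\begin{clm}\label{bad-clm}
Let $D$ be a bad $ab$-chain for $\sigma$, and let $z$ be the root.
\begin{enumerate}
\item[(a)] The colors $a$ and $b$ are single, and the corresponding neighbors $x$ and $y$ are
adjacent. The other single neighbors form a clique $Q$ of size $\omega-1$. All remaining colors
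are double, and every pair avoiding $a$ and $b$ is closed.
\item[(b)] The set $\{x,y\}$ is an $ab$-chain, and it is not bad. So $D$ contains no neighbor of $z$.
\item[(c)] If we slide the root to any single neighbor, then $D$ remains a bad chain.
\end{enumerate}
\end{clm}
\begin{clmproof}
(a) By Lemma~\ref{exits}(b), $ab$ is closed and no open pair avoids it. Now apply
Lemma~\ref{count}(b) with $J=\{a,b\}$.

(b) Let $\sigma'$ be the result of swapping $D$. Slide the root to $x$ in both $\sigma$ and
$\sigma'$. The two resulting near-colorings differ by swaps on $ab$, and by
Claim~\ref{slide-clm} they have different values of $\kappa$. So one of these swaps is on a bad
chain. By (a), $x$ has only two neighbors colored $a$ or $b$, namely $z$ and $y$. The same
argument applies to $y$, so $\{x,y\}$ is a chain of $\sigma$. Sliding the root from $z$ to $x$
to $y$ to $z$ swaps this chain and preserves $\kappa$.

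(c) By (b), the slide commutes with the swap on $D$. Apply Claim~\ref{slide-clm}.
\end{clmproof}

For the next two claims, keep the notation of Claim~\ref{bad-clm}, and let $h$ be a double color,
appearing on $w_1$ and $w_2$. Each vertex of $Q$ is adjacent to $w_1$ or $w_2$, and neither $w_1$
nor $w_2$ is complete to $Q$. So we can fix $q\in Q$ that is adjacent to $w_1$ but not to $w_2$.
Let $g$ be its color.

\begin{clm}\label{link-clm}
\begin{enumerate}
\item[(a)] There is a $w_1,w_2$-path colored with $g$ and $h$ that avoids $q$.
\item[(b)] If $r\in Q$ has color $e$ and is not adjacent to $w_1$, then $q$ is $e$-heavy.
\end{enumerate}
\end{clm}
\begin{clmproof}
(a) Suppose the $gh$-chain of $w_2$ does not contain $q$. Then it does not contain $w_1$ either.
Swap it. Since $h$ is double, this preserves $\kappa$, both before and after swapping $D$. So $D$
is still bad, and by Claim~\ref{bad-clm}(a) the set $(Q-q)\cup\{w_1\}$ is a clique. Now $w_1$ is
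complete to $Q$, a contradiction. Thus some $q,w_2$-path is colored with $g$ and $h$. By
Lemma~\ref{parity}, it passes through $w_1$.

(b) By (a) applied to $r$, there is an induced $w_2,w_1$-path $P$ colored with $e$ and $h$ that
avoids $r$. By Lemma~\ref{parity}, the only neighbor of $r$ on $P$ is $w_2$. Let $w$ be the
neighbor of $q$ on $P$ that is closest to $w_2$. Then $q$, $r$, and the subpath from $w_2$ to $w$
induce a cycle of length at least 4. This length is even, so $w$ has color $e$.
\end{clmproof}

\begin{clm}\label{double-clm}
The chain $D$ is bad for some near-coloring with root $w_1$.
\end{clm}
\begin{clmproof}
The chain $D$ is bad for $\sigma^g$. If $h$ is single in $\sigma^g$, then we slide again and are
done. So assume $q$ has a second neighbor $w_3$ colored $h$. It is not adjacent to $z$, since
$w_3\ne w_2$. By Claim~\ref{link-clm}(a), applied to $\sigma$ and to $\sigma^g$, there are paths
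colored with $g$ and $h$ from $w_1$ to $w_2$ and from $w_1$ to $w_3$, each avoiding $q$ and $z$.
They share only $w_1$, since otherwise some $q,w_2$-path would contradict Lemma~\ref{parity}. Hence
$w_1$ has two neighbors colored $g$ besides $q$.

Starting from $\sigma$, uncolor $w_1$. By Lemma~\ref{parity}, $q$ and $w_2$ now lie in different
$gh$-chains. Swap the chain of $q$, and color $z$ with $g$. This gives a near-coloring $\rho$ with
root $w_1$ and $n_\rho(\{g,h\})\ge4$. We show that $\kappa(\rho)=\kappa(\sigma)$. The construction
commutes with swapping $D$, and the same proof applies after that swap. So it will follow that $D$
is bad for $\rho$.

By Lemma~\ref{count}(a), either some color $i\notin\{g,h\}$ is missing in $\rho$, or $\rho$ has at
least $\omega+1$ single colors outside $\{g,h\}$. In the first case, let $\sigma_1:=\sigma$. In the
second, $\rho$ has an open single pair $p$ that avoids $a$, $g$, and $h$. The $p$-chains of $\rho$
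and $\sigma$ are the same, and exactly two of them contain a neighbor of $w_1$.

We check that one of these two chains is not bad for $\sigma$. Suppose that $\sigma$ has some bad
$p$-chain. Then $p$ is single in $\sigma$, so it contains the color $e$ of some $r\in Q-q$. That
chain is also bad for $\sigma^g$, so $e$ is single in $\sigma^g$. By Claim~\ref{link-clm}(b), $r$ is
adjacent to $w_1$. And by Claim~\ref{bad-clm}(b), the $p$-chain of $r$ is not bad. So we can swap
one of the two chains to get $\sigma_1$ with $\kappa(\sigma_1)=\kappa(\sigma)$, in which some
$i\in p$ is absent from the neighbors of $w_1$.

In either case, form $\sigma_2$ from $\sigma_1$ by recoloring $w_1$ with $i$. Since $h$ is double in
$\sigma_1$, this swap preserves $\kappa$. The pair $gh$ is open in $\sigma_2$. Swapping the chain of
$q$ and coloring $z$ with $g$ gives a $gh$-exit of $\sigma_2$. This coloring is also an
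$\{i\}$-exit of $\rho$ in the first case, and a $p$-exit of $\rho$ in the second. Thus
$\kappa(\rho)=\kappa(\sigma_2)=\kappa(\sigma)$.
\end{clmproof}

Suppose that a bad chain exists. Choose $\sigma$ and a bad chain $D$ so that the distance from the
root $z$ to $D$ is as small as possible; this distance is finite because $G$ is connected. Let $w$ be
the neighbor of $z$ on a shortest path to $D$. By Claim~\ref{bad-clm}, $w\notin D$ and the color of
$w$ is single or double. By Claim~\ref{bad-clm}(c) or Claim~\ref{double-clm}, $D$ is bad for a
near-coloring with root $w$. This contradicts our choice.
\end{proof}

\end{document}
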